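# The classification of motivic Haar measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon constructed a translation-invariant motivic measure on $G(k((t)))$, where $G$ is reductive over an algebraically closed field $k$ of characteristic zero. She asked for a formulation and a proof of its uniqueness. We determine all invariant motivic measures on every connected linear algebraic group over $k((t))$. They form a copy of the equivariant Grothendieck ring of the profinite group $\pi_1(G)^I\otimes\widehat{\mathbb Z}(1)$, where $I$ is the absolute Galois group of $k((t))$. In particular, motivic Haar measure is unique up to a scalar if and only if $\pi_1(G)^I=0$. Gordon's measure is always the only invariant extension of the canonical measure on the arc space.

## 1. Introduction

Let $k$ be algebraically closed of characteristic zero. Put $O=k[[t]]$, $F=k((t))$ and $I=\operatorname{Gal}(\overline F/F)$.

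### 1.1. Previous results

For $G$ reductive over $k$, Gordon [Go] constructed a bi-invariant measure on $G(F)$ that extends the canonical motivic measure on $G(O)$. It takes values in the completed Grothendieck ring $\widehat{\mathcal M}$. Her concluding remarks ask about non-split groups and about uniqueness. For uniqueness she had "no proof (and not even a precise formulation)".

Existence is now well understood. One can integrate an invariant volume form in the theories of Loeser–Sebag [LS], Cluckers–Loeser [CL] or Hrushovski–Kazhdan [HK1]. Haar measures on non-split reductive groups are treated motivically in [CGH] and [GR]. Over higher local fields, Ma and Zhu [MZ] construct Laurent-series-valued invariant measures on all smooth algebraic groups. Their uniqueness statement concerns the ring generated by balls, with the volumes of the balls prescribed.

These works construct particular invariant measures. To my knowledge, the invariant motivic measures have not been classified for any group of positive dimension. We classify them for all connected linear groups.

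### 1.2. Definitions

For a variety $Z$ over a field of characteristic zero, put $\mathcal M(Z)=K_0(\mathrm{Var}_Z)[\mathbb L^{-1}]$. Let $\mathrm{Fil}^m$ be the subgroup generated by the classes $[X\to Z]\mathbb L^{-i}$ for which all fibres have dimension at most $i-m$. Put
$$A^m(Z)=\mathcal M(Z)/\mathrm{Fil}^m,\qquad \widehat{\mathcal M}(Z)=\varprojlim_m A^m(Z).$$
We write $A^m(K)$ and $\widehat{\mathcal M}(K)$ when $Z=\operatorname{Spec}K$. Gordon's ring is $\widehat{\mathcal M}=\widehat{\mathcal M}(k)$.

An element $f\in\widehat{\mathcal M}(Z)$ is a *motivic function*. It has a value $f(z)=z^*f\in\widehat{\mathcal M}(K)$ at each field-valued point $z\in Z(K)$. Pushforward along a morphism $p$ is written $p_!$, and pushforward to the base field is written $\int_Zf$. On an ind-scheme of ind-finite type, a motivic function is a compatible family of motivic functions on the closed subschemes of finite type. A constructible subset of such an ind-scheme is required to lie in one of these subschemes.

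Let $G\subset\mathrm{GL}_{h,F}$ be a connected linear algebraic group of dimension $d$. Its closure $\mathcal G$ in $\mathrm{GL}_{h,O}$ is flat, hence smooth by Cartier's theorem. Put $\mathfrak g=\operatorname{Lie}\mathcal G$. If $G$ is defined over $k$, we take $\mathcal G=G\times_kO$. For a $k$-algebra $R$ and $n\ge1$, put
$$LG(R)=G(R((t))),\qquad J_n(R)=\ker\big(\mathcal G(R[[t]])\to\mathcal G(R[t]/t^n)\big).$$

The group $J_n$ is the positive loop group of the $n$-th dilatation of $\mathcal G$, which is a smooth affine model of $G$. By [PR, Theorem 1.4], the quotient $Y_n=LG/J_n$ is therefore an ind-scheme of ind-finite type, and $LG\to Y_n$ has sections étale-locally. We think of $Y_n$ as the space of balls of level $n$.

The projection $p_n:Y_{n+1}\to Y_n$ is a torsor under $J_n/J_{n+1}\cong\mathbb G_a^d$. Additive Hilbert 90 and successive approximation give $Y_n(K)=LG(K)/J_n(K)$ for every field $K\supset k$.

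**Definition.** A *motivic measure* on $G(F)$ is a sequence $\mu=(f_n)_{n\geq1}$ with
$$f_n\in\widehat{\mathcal M}(Y_n),\qquad f_n=p_{n!}f_{n+1}.$$

So the mass of a ball is a motivic function of the ball, and it is the sum of the masses of its sub-balls. For a $p$-adic group, the analogous sequences are exactly the distributions. No absolute continuity is assumed; for example, Dirac masses are allowed. The definition is modelled on the motivic Schwartz–Bruhat functions of [HK2, CLL].

A *cylinder* $C\subset G(F)$ is the preimage of $Z(k)$ for a constructible set $Z\subset Y_n$, called its *base*. Its measure $\mu(C)=\int_Zf_n$ is independent of $n$ and additive in $C$.

**Definition.** A *Haar measure* is a motivic measure such that $\gamma^*f_n=f_n$ for all $n$ and all left translations by $\gamma\in G(F)$.

If $k$ has infinite transcendence degree over $\mathbb Q$, as $\mathbb C$ does, this is the whole definition, and we put $\Omega=k$. Otherwise we fix an algebraically closed field $\Omega\supset k$ of infinite transcendence degree. We then also require invariance under $G(\Omega((t)))$ after extension of scalars to $\Omega$. Haar measures form an $\widehat{\mathcal M}$-module $\mathrm{Haar}(G)$.

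Some requirement beyond additivity of a set function is unavoidable. The Euler characteristic $C\mapsto\chi(Z)$ is additive and invariant, and it gives every ball mass $1$. So uniqueness for bare set functions fails trivially whenever $d>0$.

The constant functions $f_n=\mathbb L^{-d(n-1)}$ define a Haar measure $\mu_{\rm can}$, with
$$\mu_{\rm can}(C)=[Z]\,\mathbb L^{-d(n-1)}.$$
For $G$ reductive over $k$, this is Gordon's measure; see §7.

### 1.3. New results

Let $\pi_1(G)$ be the algebraic fundamental group of the reductive quotient of $G$, that is, the cocharacter lattice modulo the coroot lattice. Put
$$\Lambda=\pi_1(G)^I,\qquad \Gamma_\ell=\Lambda\otimes\boldsymbol\mu_\ell,\qquad \Pi=\varprojlim_\ell\Gamma_\ell=\Lambda\otimes\widehat{\mathbb Z}(1).$$
Here $\ell$ runs through the positive integers, ordered by divisibility.

For a finite group $\Gamma$, let $K_0^\Gamma(\mathrm{Var}_k)$ be the usual equivariant Grothendieck ring. Its generators are the $\Gamma$-varieties covered by stable affine open sets. Its relations are the scissor relations and $[X\times V]=\mathbb L^{\dim V}[X]$ for linear representations $V$. Let $\mathcal M^\Gamma$ be its localization at $\mathbb L$, filtered by dimension as above. Put
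$$\widehat{\mathcal M}^{\Pi}=\varprojlim_m\ \varinjlim_\ell\ \mathcal M^{\Gamma_\ell}/\mathrm{Fil}^m .$$

In §4 we construct homomorphisms $\delta_\ell:G(K((t)))\to H^1(K,\Gamma_\ell)$, natural in the field $K\supset k$.

**Theorem A.** *Let $G$ be any connected linear algebraic group over $k((t))$. There is an isomorphism of $\widehat{\mathcal M}$-modules*
$$\widehat{\mathcal M}^{\Pi}\xrightarrow{\ \sim\ }\mathrm{Haar}(G),\qquad\alpha\mapsto\mu_\alpha,$$
*with $\mu_1=\mu_{\rm can}$. For a $\Gamma_\ell$-variety $X$, the measure $\mu_{[X]}$ is given by*
$$f_n(gJ_n)=\mathbb L^{-d(n-1)}\,[\,X\text{ twisted by the torsor }\delta_\ell(g)\,].$$
*Every Haar measure satisfies $\mu(C\gamma)=\mathbb L^{\operatorname{ord}\det\operatorname{Ad}\gamma}\mu(C)$ for all cylinders $C$ and all $\gamma\in G(F)$. In particular, it is bi-invariant if $G$ is reductive.*

**Theorem B.**

1. *Haar measure is unique up to a scalar, meaning $\mathrm{Haar}(G)=\widehat{\mathcal M}\mu_{\rm can}$, if and only if $\pi_1(G)^I=0$. If $\pi_1(G)^I\ne0$, some Haar measure vanishes on every ball in $G(F)$ but not on every cylinder.*
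2. *Suppose that $G$ is defined over $k$. Then a Haar measure is determined by its restriction to $G(O)$. Moreover, two Haar measures that agree on the cylinders in $G(O)$ agree on all cylinders. In particular, for reductive $G$, Gordon's measure is the unique Haar measure extending the canonical measure on $G(O)$.*

Uniqueness up to a scalar thus holds for simply connected semisimple groups, unipotent groups, anisotropic tori and ramified unitary groups $\mathrm U_n$. It fails for $\mathrm{GL}_n$ and $\mathrm{PGL}_2$.

For example, on $\mathrm{PGL}_2$ let $\operatorname{ac}$ denote the leading coefficient of a Laurent series, and put
$$f_n(gJ_n)=\mathbb L^{-3(n-1)}[\{z:z^2=\operatorname{ac}\det g\}].$$
This Haar measure gives every ball twice its canonical mass. Yet it gives $\mathrm{PGL}_2(O)$ its canonical mass, since $[\mathrm{SL}_2]=[\mathrm{PGL}_2]=\mathbb L^3-\mathbb L$.

The classical uniqueness proof by Fubini's theorem does not apply, because a motivic function is not determined by its values at geometric points. We replace it by a rigidity lemma, which rests on the specialization map of Nicaise and Shinder.

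## 2. Rigidity

In §§2–3 we fix $m$ and write $A=A^m$.

**Lemma 2.1.** *Let $Z$ be a variety over a field $K$ of characteristic zero.*

1. *An element of $A(Z)$ that vanishes at all field-valued points is zero. The same therefore holds for $\widehat{\mathcal M}(Z)$.*
2. *If an element of $A(Z)$ vanishes after a field extension of $K$, it vanishes over a finitely generated subextension.*
3. *The map $A(K)\to A(K((v)))$ is injective.*

*Proof.* Vanishing in $A$ is witnessed by finitely many varieties, scissor relations, isomorphisms and bounds on fibre dimensions. These data descend to a finitely generated subextension, which gives (2). They also spread out from a generic point of $Z$ to an open set $U$. The decomposition $A(Z)=A(U)\oplus A(Z\setminus U)$ and noetherian induction then give (1). This is the argument of [CLL, Lemma 1.1.8].

For (3) we use [NS, Theorem 3.1.1] and forget the monodromy action. For every field $K$ of characteristic zero, that theorem gives a ring homomorphism
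$$\mathrm{Vol}:K_0(\mathrm{Var}_{K((v))})\to K_0(\mathrm{Var}_K)$$
with $\mathrm{Vol}(\mathbb L)=\mathbb L$ and the following property. If $X$ is smooth and proper and has a strict normal crossings model with special fibre $\sum N_iE_i$, then
$$\mathrm{Vol}[X]=\sum_{J\neq\emptyset}(1-\mathbb L)^{|J|-1}[\widetilde E_J^{\,o}].$$
Here $\widetilde E_J^{\,o}$ is a finite cover of the open stratum of $\bigcap_{j\in J}E_j$. For a smooth model, $\mathrm{Vol}[X]$ is the class of the special fibre.

By resolution of singularities, the class of a variety of dimension at most $e$ is an integral combination of classes of smooth proper varieties of dimension at most $e$. Hence $\mathrm{Vol}$ is a left inverse to base change. Since $\dim\widetilde E_J^{\,o}\le\dim X+1-|J|$, it also preserves $\mathrm{Fil}^m$. So it induces a left inverse to the map in (3). ∎

**Lemma 2.2 (Rigidity).** *Let $H$ be $\mathbb G_a$ or $\mathbb G_m$, and let $Z$ be a $k$-variety. Suppose that $f\in A(H\times Z)$ is invariant under translation by $H(\Omega)$, after extension of scalars to $\Omega$.*

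1. *If $H=\mathbb G_a$, then $f(b+x,z)=f(x,z)$ for all fields $K\supset k$ and all $b,x\in K$, $z\in Z(K)$.*
2. *If $H=\mathbb G_m$, there is $\ell\ge1$ such that $f(b^\ell x,z)=f(x,z)$ for all fields $K\supset k$ and all $b,x\in K^\times$, $z\in Z(K)$.*

*Proof.* Descend $Z$ and $f$ to a finitely generated field $k_0\subset k$. For a field $E\supset k_0$, call $a\in H(E)$ a *period over $E$* if translation by $a$ fixes $f$ in $A((H\times Z)_E)$. The periods over $E$ form a group, and $k_0$-embeddings of fields send periods to periods.

Choose $a\in\Omega$ transcendental over $k_0$. By Lemma 2.1(2), it is a period over a finitely generated extension $k_1$ of $k_0(a)$. The Puiseux field $\bigcup_\ell k((u^{1/\ell}))$ is algebraically closed and uncountable. So the $k_0$-embedding $a\mapsto u^{-1}$ extends to an embedding of $k_1$ into this field. Its image lies in $k((v))$, where $v^\ell=u$ for some $\ell$. Thus $v^{-\ell}$ is a period over $k((v))$.

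Now take $K\supset k$ and $b\in H(K)$. Besides the inclusion $k((v))\subset K((v))$, consider the continuous $k$-embedding
$$v\mapsto v(1+bv^\ell)^{-1/\ell}\quad(H=\mathbb G_a),\qquad\qquad v\mapsto v/b\quad(H=\mathbb G_m).$$
It sends $v^{-\ell}$ to $v^{-\ell}+b$, respectively $b^\ell v^{-\ell}$. Since periods form a group, $b$, respectively $b^\ell$, is a period over $K((v))$.

Evaluating at $(x,z)$ gives the required equality in $A(K((v)))$. By Lemma 2.1(3), it holds in $A(K)$. ∎

## 3. Invariant functions on a torus

Let $q:S'\to S$ be an isogeny of $r$-dimensional $k$-tori, with kernel $\Gamma$. Let $B^m(q)\subset A(S)$ consist of the $\psi$ such that
$$\psi(q(\tau)y)=\psi(y)\qquad\text{for all fields }K\supset k,\ \tau\in S'(K),\ y\in S(K).$$
For a $\Gamma$-variety $X$, put $\mathrm{tw}[X]=[(S'\times X)/\Gamma\to S]$, using the diagonal action. Its value at $y$ is the twist of $X$ by the torsor $q^{-1}(y)$. This is the familiar construction relating monodromy actions to varieties over a torus; compare [GLM].

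**Proposition 3.1.** *The map $\mathrm{tw}$ induces an isomorphism $\mathcal M^\Gamma/\mathrm{Fil}^m\to B^m(q)$.*

*Proof.* The map respects the scissor relations and the filtration. It respects the linear relations because $(S'\times X\times V)/\Gamma$ is a vector bundle over $(S'\times X)/\Gamma$. Its image lies in $B^m(q)$, since the torsors over $y$ and $q(\tau)y$ are isomorphic.

Define $\mathrm{av}:\mathcal M(S)\to\mathcal M^\Gamma$ by
$$\mathrm{av}[W\xrightarrow{p}S]=\mathbb L^{-r}[W\times_SS'],$$
with $\Gamma$ acting on $S'$. This map preserves $\mathrm{Fil}^m$.

Choose coordinates $S'\cong\mathbb G_m^r$. Each factor is the complement of $0$ in a one-dimensional representation of $\Gamma$. Hence
$$\mathrm{av}\,\mathrm{tw}[X]=\mathbb L^{-r}[S'\times X]=(1-\mathbb L^{-1})^r[X].$$

For the other composite, the map $(\sigma,w,\sigma')\mapsto(q(\sigma),\sigma'/\sigma,w)$ identifies $(S'\times(W\times_SS'))/\Gamma$ with
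$$\{(y,\tau,w)\in S\times S'\times W:\ p(w)=q(\tau)y\}.$$
So $\mathrm{tw}\,\mathrm{av}\,\psi=\mathbb L^{-r}\,\mathrm{pr}_{S!}\,\beta^*\psi$, where $\beta(y,\tau)=q(\tau)y$. If $\psi\in B^m(q)$, then $\beta^*\psi=\mathrm{pr}_S^*\psi$ by Lemma 2.1(1). Therefore $\mathrm{tw}\,\mathrm{av}\,\psi=(1-\mathbb L^{-1})^r\psi$.

On both groups, multiplication by $\mathbb L^{-1}$ is locally nilpotent. So both composites are bijective, and hence so is $\mathrm{tw}$. ∎

## 4. The loop group over an arbitrary field

### 4.1. Structure theory

Choose a Levi decomposition $G=R_u\rtimes G_r$ over $F$, which exists in characteristic zero. Since $F$ is a perfect $C_1$ field, $G_r$ is quasi-split [St1]. Choose a maximal $F$-torus $T$ in a Borel $F$-subgroup of $G_r$.

Let $\rho:G^{sc}\to G_r$ be the simply connected cover of the derived group, and put $T^{sc}=\rho^{-1}(T)$. Let $X_*\supset Q^\vee$ be the cocharacter lattices of $T$ and $T^{sc}$. The group $I$ permutes the simple coroots. So $T^{sc}$ is an induced torus and $H^1(I,Q^\vee)=0$, whence
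$$\Lambda=X_*^I/(Q^\vee)^I.$$

For a field $E\supset F$, put $G^+(E)=R_u(E)\,\rho(G^{sc}(E))$. This is a normal subgroup of $G(E)$. We use the following theorem of Chevalley and Steinberg [St2, Ti]: over any field, the rational points of a simply connected quasi-split semisimple group are generated by those of the unipotent radicals of two opposite Borel subgroups. It shows that $G^+(E)$ is generated by the $E$-points of unipotent subgroups *defined over $F$*.

The multiplication map $G^{sc}\times T\to G_r$ is a $T^{sc}$-torsor, and $H^1(E,T^{sc})=0$. Therefore
$$G(E)/G^+(E)\cong T(E)/\rho\,T^{sc}(E).\tag{1}$$
In particular, this quotient is abelian.

Let $S$, $S^{sc}$ and $S_\ell$ be the $k$-tori with cocharacter lattices
$$X_*^I,\qquad (Q^\vee)^I,\qquad \ell X_*^I+(Q^\vee)^I.$$
The inclusion $S_F\subset T$ gives a homomorphism $S\to LG$ by constant loops. The isogeny $q_\ell:S_\ell\to S$ has kernel $\Lambda\otimes\boldsymbol\mu_\ell=\Gamma_\ell$. For every field $K\supset k$,
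$$q_\ell S_\ell(K)=S(K)^\ell\,\rho S^{sc}(K),\qquad S(K)/q_\ell S_\ell(K)=H^1(K,\Gamma_\ell).\tag{2}$$
Here $S(K)^\ell$ is the group of $\ell$-th powers.

### 4.2. The subgroup generated by additive groups

Let $\mathcal U(K)\subset LG(K)$ be generated by the groups $\lambda(K)$, where $\lambda:\mathbb G_a\to LG$ ranges over the homomorphisms *defined over $k$*. Let $N(K)$ be its closure in the $t$-adic topology.

**Lemma 4.1.** *The group $N(K)$ contains $J_1(K)$ and $G^+(K((t)))$. It is normal in $LG(K)$, and $N(K)=\mathcal U(K)J_1(K)$.*

*Proof.* For $\xi\in\mathfrak g$ and $j\geq1$, the map $a\mapsto\exp(at^j\xi)$ is a homomorphism $\mathbb G_a\to J_j$ over $k$. The images of these maps generate $J_j(K)/J_{j+1}(K)$. Successive approximation gives $J_1(K)\subset N(K)$. As $J_1(K)$ is open, $N(K)=\mathcal U(K)J_1(K)$.

Let $V\subset G$ be a unipotent $F$-subgroup. The group $V(K((t)))$ is generated by the elements $\exp(b\xi)$, where $b\in K((t))$ and $\xi$ runs through an $F$-basis of $\operatorname{Lie}V$ adapted to a central series. Each such element is a limit of finite products of elements $\exp(at^j\xi)\in\mathcal U(K)$, with $a\in K$ and $j\in\mathbb Z$. Hence $G^+(K((t)))\subset N(K)$. Normality follows because the quotient (1) is abelian. ∎

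**Proposition 4.2.** *For every field $K\supset k$,*
$$LG(K)=N(K)\,T(F)\,S(K).\tag{3}$$
*There are homomorphisms $\delta_\ell:LG(K)\to H^1(K,\Gamma_\ell)$, natural in $K$, whose restrictions to $S(K)$ are the quotient maps in (2). They are trivial on $N(K)$, and on $LG(k')$ for every algebraically closed field $k'$ with $k\subset k'\subset K$.*

*Proof.* The construction is an analogue of the Kottwitz homomorphism, with the leading coefficient in place of the valuation. Choose $e$ such that $T$ splits over $k((s))$, where $s^e=t$. Then
$$T(K((t)))=\big(X_*\otimes K((s))^\times\big)^{\boldsymbol\mu_e}.$$

The leading coefficient defines a Galois-invariant homomorphism $K((s))^\times\to K^\times/k^\times$. Its target is torsion-free because $k$ is algebraically closed, so it is flat over $\mathbb Z$. We obtain a homomorphism, functorial in the torus and in $K$,
$$\operatorname{ac}:T(K((t)))\to\big(X_*\otimes K^\times/k^\times\big)^{\boldsymbol\mu_e}=X_*^I\otimes K^\times/k^\times=S(K)/S(k).$$
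On $S(K)$ it is the quotient map. Its kernel is
$$\big(X_*\otimes k^\times s^{\mathbb Z}\big)^{\boldsymbol\mu_e}\times\big(X_*\otimes(1+sK[[s]])\big)^{\boldsymbol\mu_e}.$$

The first factor lies in $T(F)$. The logarithm identifies the second with $\prod_{j\ge1}(X_*\otimes ks^j)^{\boldsymbol\mu_e}\otimes_kK$. So the second factor is topologically generated by the images of the $k$-homomorphisms $a\mapsto\exp(aw)$, for $w\in(X_*\otimes ks^j)^{\boldsymbol\mu_e}$. It therefore lies in $N(K)$. Together with (1) and Lemma 4.1, this proves (3).

By functoriality, $\operatorname{ac}$ maps $\rho T^{sc}(K((t)))$ into the image of $S^{sc}(K)$. Also $S(k)\subset S(K)^\ell$. By (1) and (2), $\operatorname{ac}$ induces the required map $\delta_\ell$.

The target of $\delta_\ell$ is killed by $\ell$, so $\delta_\ell$ kills all $\ell$-th powers. Every element of $\lambda(K)$ is an $\ell$-th power. So is every element of $J_1(K)$, by successive approximation: the $J_j(K)$ form a central filtration whose quotients are $\mathbb Q$-vector spaces. Thus $\delta_\ell$ kills $N(K)$. It kills $LG(k')$ by naturality, since $H^1(k',\Gamma_\ell)=0$. ∎

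**Lemma 4.3.** *Every constructible subset of $Y_n$ is a finite disjoint union of locally closed affine subvarieties $Z$ whose inclusions lift to morphisms $\sigma:Z\to LG$ of the form*
$$\sigma(z)=\lambda_1(a_1(z))\cdots\lambda_c(a_c(z))\,\gamma\,y(z).$$
*Here the $\lambda_i:\mathbb G_a\to LG$ are $k$-homomorphisms, the $a_i$ are regular functions, $\gamma\in T(F)$, and $y:Z\to S$ is a morphism.*

*Proof.* Let $\eta$ be the generic point of a component, with residue field $K$. By (3), $\eta=\nu\gamma yJ_n$ with $\nu\in N(K)$, $\gamma\in T(F)$ and $y\in S(K)$. The stabilizer of $\gamma yJ_n$ in $LG(K)$ is open, so we may take $\nu=\lambda_1(a_1)\cdots\lambda_c(a_c)\in\mathcal U(K)$.

The $a_i$ and $y$ are regular on a neighbourhood of $\eta$. The resulting morphism to $Y_n$ agrees with the inclusion at $\eta$, hence on a smaller affine neighbourhood. Conclude by noetherian induction. ∎

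## 5. Proof of Theorem A

Let $\mathcal B\subset\widehat{\mathcal M}(S)$ consist of the $\psi$ whose image in $A^m(S)$ lies in $\bigcup_\ell B^m(q_\ell)$ for every $m$. Twisting is compatible with the surjections $\Gamma_{\ell\ell'}\to\Gamma_\ell$. So Proposition 3.1 gives an $\widehat{\mathcal M}$-linear isomorphism
$$\mathrm{tw}:\widehat{\mathcal M}^\Pi\xrightarrow{\ \sim\ }\mathcal B.$$

For a Haar measure $\mu=(f_n)$, let $\psi_\mu$ be the pullback of $f_1$ along $S\to Y_1$. We show that $\mu\mapsto\psi_\mu$ is an isomorphism $\mathrm{Haar}(G)\to\mathcal B$.

**Step 1: each $f_n$ is invariant under $N(K)$, for every field $K\supset k$.**

Take a $k$-homomorphism $\lambda:\mathbb G_a\to LG$ and a closed subvariety $Z\subset Y_n$. The morphism $(x,z)\mapsto\lambda(x)z$ from $\mathbb G_a\times Z$ to $Y_n$ factors through a closed subscheme of finite type. The pullback of $f_n$ along it is invariant under $\mathbb G_a(\Omega)$.

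Apply Lemma 2.2(1) for every $m$. It gives $f_n(\lambda(b)z)=f_n(z)$ for all $b\in K$ and $z\in Z(K)$. So $f_n$ is constant on the $\mathcal U(K)$-orbits in $Y_n(K)$. These are also the $N(K)$-orbits, because stabilizers are open.

**Step 2: $\psi_\mu$ determines $\mu$.**

For $g\in LG(K)$ and $j\in J_1(K)$, Lemma 4.1 gives $gjg^{-1}\in N(K)$. Hence $f_n(gjJ_n)=f_n(gJ_n)$ for all $n$.

This holds over every field. By Lemma 2.1(1), $f_{n+1}$ is therefore a constant motivic function on the fibre $p_n^{-1}(gJ_n)\cong\mathbb A^d_K$. Integrating over this fibre gives $f_n(gJ_n)=\mathbb L^df_{n+1}(gJ_{n+1})$.

Write $g=\nu\gamma y$ as in (3). By Step 1 and invariance under $T(F)$,
$$f_n(gJ_n)=\mathbb L^{-d(n-1)}f_1(gJ_1)=\mathbb L^{-d(n-1)}\psi_\mu(y).\tag{4}$$
These values determine $f_n$, by Lemma 2.1(1).

**Step 3: $\psi_\mu\in\mathcal B$.**

The function $\psi_\mu$ is invariant under $S(\Omega)$. Fix $m$, and apply Lemma 2.2(2) to each factor of $S\cong\mathbb G_m^r$. We obtain $\ell$ such that $\psi_\mu$ modulo $\mathrm{Fil}^m$ is invariant under $S(K)^\ell$ for all $K$. By Step 1, it is also invariant under $\rho S^{sc}(K)\subset N(K)$. By (2), it lies in $B^m(q_\ell)$.

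**Step 4: every $\psi\in\mathcal B$ occurs.**

For $g=\nu\gamma y\in LG(K)$ as in (3), put $\varphi(g)=\psi(y)\in\widehat{\mathcal M}(K)$. Fix $m$, and choose $\ell$ such that the image of $\psi$ lies in $B^m(q_\ell)$. Then the image of $\psi(y)$ in $A^m(K)$ depends only on $\delta_\ell(y)=\delta_\ell(g)$.

So $\varphi$ is well defined and natural in $K$. By Proposition 4.2, it is invariant on both sides under $N(K)$ and $G(F)$. It is also invariant under $LG(\Omega)$ when $K\supset\Omega$. In particular, it descends to $Y_n(K)$ for every $n$.

On each piece $Z$ from Lemma 4.3, the values of $\varphi$ are those of the motivic function $y^*\psi$. By Lemma 2.1(1), these functions fit together to give an element of $\widehat{\mathcal M}(Y_n)$ that is independent of the partitions chosen.

Put $f_n=\mathbb L^{-d(n-1)}\varphi$. The fibres of $p_n$ are affine $d$-spaces, so $p_{n!}f_{n+1}=f_n$. Thus $\mu=(f_n)$ is a Haar measure with $\psi_\mu=\psi$.

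This proves the isomorphism. Taking $\psi=\mathrm{tw}[X]$ gives the stated formula, and taking $\psi=1$ gives $\mu_{\rm can}$.

**Step 5: right translations.**

Let $C$ have base $Z\subset Y_n$, and let $\gamma\in G(F)$. Choose $n''\geq n'\geq n$ with
$$\gamma^{-1}J_{n''}\gamma\subset J_{n'}\subset\gamma^{-1}J_n\gamma.$$
Define $\theta:Y_{n'}\to Y_n$ by $gJ_{n'}\mapsto g\gamma^{-1}J_n$. The set $\theta^{-1}(Z)$ is constructible, because it is the image of the preimage of $Z$ in $Y_{n''}$ under $gJ_{n''}\mapsto g\gamma J_{n'}$. It is a base of $C\gamma$.

The fibres of $\theta$ are base changes of $\gamma^{-1}J_n\gamma/J_{n'}$. This is a homogeneous space of a unipotent $k$-group, hence an affine space. Its dimension is
$$c=\operatorname{length}_O\big(\operatorname{Ad}(\gamma^{-1})t^n\mathfrak g\,/\,t^{n'}\mathfrak g\big)=d(n'-n)+\operatorname{ord}\det\operatorname{Ad}\gamma .$$
By Step 4, $\theta^*\varphi=\varphi$. Hence
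$$\mu(C\gamma)=\mathbb L^{c-d(n'-1)}\int_Z\varphi=\mathbb L^{\operatorname{ord}\det\operatorname{Ad}\gamma}\mu(C).$$
For reductive $G$ we have $\det\operatorname{Ad}=1$. ∎

## 6. Proof of Theorem B

(1) If $\Lambda=0$, then $\Pi=1$, and Theorem A gives $\mathrm{Haar}(G)=\widehat{\mathcal M}\mu_{\rm can}$.

Suppose $\Lambda\neq0$. Since $\Lambda$ is finitely generated, some $\Gamma_\ell$ is nontrivial. Let $\alpha=[\Gamma_\ell]-|\Gamma_\ell|$, where $\Gamma_\ell$ acts on itself by translation. For $g\in G(F)$ the torsor $\delta_\ell(g)$ is trivial. So $\mu_\alpha$ vanishes on every ball $gJ_n(k)$.

An element of $S(K)\cap J_1(K)$ is semisimple, and its eigenvalues are constants congruent to $1$ modulo $t$. It is therefore the identity. So $S\to Y_1$ is injective on field-valued points. In characteristic zero, this makes it a piecewise isomorphism onto its constructible image. Hence $S(k)J_1(k)$ is a cylinder, and
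$$\mu_\alpha\big(S(k)J_1(k)\big)=\int_S\mathrm{tw}(\alpha)=[S_\ell]-|\Gamma_\ell|\,[S]=(1-|\Gamma_\ell|)(\mathbb L-1)^{\dim S}.$$
This is nonzero, as one sees from the virtual Poincaré polynomial, which extends to $\widehat{\mathcal M}$. A multiple of $\mu_{\rm can}$ that vanishes on $J_1(k)$ is zero. So $\mu_\alpha$ is not a multiple of $\mu_{\rm can}$, even as a set function.

(2) We may assume $d>0$. Choose $G_r$ and $T$ over $k$. Then $S\to Y_1$ factors through $G\subset Y_1$, which parametrizes the balls of level $1$ in $G(O)$. So the restriction of $\mu$ to $G(O)$ determines $\psi_\mu$, and hence $\mu$.

For the second assertion, it suffices by linearity to consider a Haar measure $\mu$ that vanishes on all cylinders in $G(O)$. By (4) and Lemma 4.3, we need only show that $\int_Zy^*\psi_\mu=0$ for every affine variety $Z$ and every morphism $y:Z\to S$.

For large $n$, choose a closed embedding $\iota:Z\to J_1/J_n\cong\mathbb A^{d(n-1)}$. Then $z\mapsto y(z)\iota(z)$ embeds $Z$ in the jet group $G\ltimes(J_1/J_n)\subset Y_n$. The corresponding cylinder lies in $G(O)$. By (4), its measure is $\mathbb L^{-d(n-1)}\int_Zy^*\psi_\mu$, so the integral vanishes.

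Finally, $\mu_{\rm can}$ restricts to the canonical measure on $G(O)$ by definition. The next section identifies it with Gordon's measure. ∎

## 7. Comparison with Gordon's measure

Let $G$ be reductive over $k$. Let $V=\{\Delta\ne0\}$ be a big cell, where $\Delta\in k[G]$, with coordinates $i:V\hookrightarrow\mathbb A^d$. Write the invariant volume form as $p\,dx_1\wedge\dots\wedge dx_d$, with $p$ a unit on $V$. Gordon's volume of a set $C$ is
$$\int_{i(C\cap V(F))}\mathbb L^{-\operatorname{ord}p}\,d\mu_a,$$
summed over bounded pieces. Here $\mu_a$ gives mass $[D]\mathbb L^{-d(n'-1)}$ to the preimage of a constructible set $D\subset(t^{-M}O/t^{n'}O)^d$.

**Proposition 7.1.** *Gordon's volume of a cylinder $C$ is $\mu_{\rm can}(C)$.*

*Proof.* By Lemma 4.3, each element of $k[G]$ has bounded pole order on $C$, uniformly over all field extensions. It follows that the conditions $\operatorname{ord}\Delta=e$ and $\operatorname{ord}\Delta\geq e$ define subcylinders $C_e$ and $C_{\ge e}$.

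*Suppose first that $C=C_e$.* Let $D_g$ be the differential at $1$ of $g'\mapsto i(gg')$, written in a $k$-basis of $\operatorname{Lie}G$. Invariance of the volume form gives $\operatorname{ord}\det D_g=-\operatorname{ord}p(g)$. The matrices $D_g^{\pm1}$ have bounded poles on $C$.

Consider the power series
$$D_g^{-1}\big(i(g\exp x)-i(g)\big)=x+\cdots.$$
Its coefficients of degree $j$ have poles of order at most $cj$, with $c$ independent of $g\in C$. This follows by applying invariant vector fields repeatedly to the coordinates, which lie in $k[G][1/\Delta]$. For $n>2c$, the nonlinear part is a contraction on $(t^nK[[t]])^d$. Therefore
$$i(gJ_n(K))=i(g)+t^nD_gK[[t]]^d .$$

Increase $n$ and partition the base $Z\subset Y_n$, so that $Z$ has a lift to $LG$ and $\operatorname{ord}p$ has a constant value $b$ on $C$. For large $n'$, the set $i(C)$ is stable under translation by $(t^{n'}O)^d$. Its image modulo $t^{n'}$ is a disjoint union of affine spaces of dimension $d(n'-n)+b$, parametrized by $Z$. This description holds over every field, so the image has class $[Z]\mathbb L^{d(n'-n)+b}$. Gordon's integral is thus
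$$\mathbb L^{-b}\,[Z]\,\mathbb L^{d(n'-n)+b}\,\mathbb L^{-d(n'-1)}=\mu_{\rm can}(C).$$

*For general $C$*, it remains to show that $\mu_{\rm can}(C_{\ge e})\to0$. For a scheme point $z=gJ_n$ of the base $Z$, let $c_e(z)$ be the codimension of $C_{\ge e}$ in the ball $z$. This function is constructible in $z$ and nondecreasing in $e$.

The restricted power series $\Delta(g\exp(t^nx))$ is nonzero. By Weierstrass preparation, after scaling and a change of coordinates, it is a unit times a monic polynomial in $x_1$, of some degree $a$. If $a=0$, the ball misses $C_{\geq e}$ for large $e$. Otherwise, with the other coordinates fixed, the condition $\operatorname{ord}\Delta\geq e$ confines $x_1$ to at most $a$ balls of valuative radius at least $(e-\mathrm{const})/a$. In both cases $c_e(z)\to\infty$.

For each $c'$, the constructible sets $\{z:c_e(z)\le c'\}$ therefore decrease with $e$ and have empty intersection. By compactness of the constructible topology, they are eventually empty. Hence $\mu_{\rm can}(C_{\ge e})\to0$. ∎

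## 8. Uncompleted coefficients

Lemmas 2.1 and 2.2 hold, with the same proofs, when $A^m$ is replaced by $\mathcal M$ or by $\mathcal M[(\mathbb L-1)^{-1}]$. Steps 1–4 of §5 then identify the Haar measures with the functions on $S$ that are invariant under $q_\ell S_\ell(K)$ for some $\ell$ and all $K$.

Proposition 3.1 needs only the invertibility of $1-\mathbb L^{-1}$. So Theorem A also holds over $\mathcal M[(\mathbb L-1)^{-1}]$, with $\varinjlim_\ell\mathcal M^{\Gamma_\ell}[(\mathbb L-1)^{-1}]$ in place of $\widehat{\mathcal M}^\Pi$.

Theorem B holds over $\mathcal M$ itself. Indeed, if $\Lambda=0$, then $S_\ell=S$, so the invariant functions are constant. The rest of §6 is unchanged.
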